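\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\RRR{{\mathbb R}}
\newcommand\CCC{{\mathbb C}}
\newcommand\ZZZ{{\mathbb Z}}
\newcommand\KKK{{\mathbb K}}
\newcommand\id{\mathrm{id}}
\newcommand\IM{\mathrm{Im}\,}
\newcommand\dist{\mathrm{dist}}
\newcommand\Log{\mathrm{Log}\,}
\newcommand\eps{\varepsilon}
\newcommand\EE{\mathcal{E}}
\newcommand\DD{\mathcal{D}}
\newcommand\smfunc{C^{\infty}(M,\RRR)}

\begin{document}

\title[Smooth shifts along trajectories]
{A short proof of the corrected theorem on smooth shifts along trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a smooth flow having a nontrivial linear factor at each fixed point.
A theorem of S.~Maksymenko describes the maps that can be deformed to the identity along trajectories of $\Phi$. Two of its assertions are false in general.
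We deduce from a single lifting statement that, under the original hypothesis, the theorem holds with a fibration in place of a covering and weak homotopy types in place of homotopy types.
We also give a short proof of the covering property under additional dynamical assumptions.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a connected smooth ($C^\infty$) manifold without boundary, $\Phi:M\times\RRR\to M$ be a smooth flow, $F$ be its vector field, and $\Sigma$ be its set of fixed points.
The \emph{shift map} $\varphi:\smfunc\to C^\infty(M,M)$ is given by
$$\varphi(\alpha)(x)=\Phi(x,\alpha(x)),$$
and $\alpha$ is called a \emph{shift function} of $\varphi(\alpha)$. Put $Z=\varphi^{-1}(\id_M)$.

Denote by $\EE$ the set of smooth maps $M\to M$ that send every trajectory into itself and have invertible derivative at every fixed point, and by $\DD$ the set of diffeomorphisms in $\EE$.
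Let $\EE_0$ and $\DD_0$ be the path components of $\id_M$ in these sets for the compact-open topology.
Our standing hypothesis is the following one.

\begin{itemize}
\item[(L)] Every fixed point is the origin of a chart in which $\pi\circ\Phi_t=\Psi_t\circ\pi$ for small $t$, where $\pi:\RRR^m\to\RRR^n$ is the coordinate projection and $\Psi$ is a nontrivial linear flow on $\RRR^n$.
\end{itemize}

Under this hypothesis\footnote{The word ``nontrivial'' is omitted from the statement in \cite{M1}, but is assumed in its proof. Without it (L) would hold for every flow. The statement also mentions fixed points with trivial tangent flow; by (L) there are none.}
the main theorem of Maksymenko \cite{M1} asserts the following for the strong Whitney $C^r$-topologies, $0\le r\le\infty$:
\begin{enumerate}
\item[(i)] $\IM\varphi=\EE_0$, and $\varphi^{-1}(\DD_0)$ is convex;
\item[(ii)] $\varphi:\smfunc\to\EE_0$ is a homeomorphism or a $\ZZZ$-covering;
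\item[(iii)] for compact $M$, the inclusion $\DD_0\subset\EE_0$ is a homotopy equivalence;
\item[(iv)] for compact $M$, these spaces are contractible or homotopy equivalent to $S^1$, and are contractible if some trajectory is non-closed.
\end{enumerate}
This cannot be proved as it stands, because \emph{(ii) and (iv) are false}.
The error was pointed out by Maksymenko himself \cite{M3}, and we give counterexamples in Section~\ref{s:examples}.
Our first theorem keeps the hypothesis and corrects the conclusion.

\begin{thm}\label{th:main}
Suppose that $\Phi$ satisfies {\rm(L)}.
\begin{enumerate}
\item[\rm(A)] We have $\IM\varphi=\EE_0$, and $\varphi^{-1}(\DD_0)$ is convex.
The fibres of $\varphi$ are the cosets of the group $Z$, which is zero or infinite cyclic, and is zero if some trajectory is non-closed.
In the weak $C^\infty$-topologies, $\varphi:\smfunc\to\EE_0$ is a Hurewicz fibration with unique path lifting.
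\item[\rm(B)] Let $M$ be compact, and put $S=\{\varphi(c\mu)\mid c\in\RRR,\ \mu\in Z\}$, so that $S$ is a point if $Z=0$ and a circle otherwise.
In every $C^r$-topology, $0\le r\le\infty$, the inclusions $S\subset\DD_0\subset\EE_0$ are weak homotopy equivalences.
For $r\ge1$ the inclusion $\DD_0\subset\EE_0$ is a homotopy equivalence.
\end{enumerate}
\end{thm}

Thus (i) holds as stated, and so does (iii) for $r\ge1$.
For $r=0$ we obtain (iii) only as a weak equivalence, and we do not know whether more is true.

The second theorem restores (ii) and (iv) under extra assumptions.
A point $x$ is \emph{recurrent} if $\Phi(x,t_i)\to x$ for some sequence with $|t_i|\to\infty$. We fix a Riemannian metric on $M$.

\begin{thm}\label{th:cover}
Suppose that $\Phi$ satisfies {\rm(L)} and the following conditions.
\begin{enumerate}
\item[\rm(a)] Every fixed point is isolated in $\Sigma$ or has a neighborhood on which $\dist(x,\Sigma)\le C|F(x)|$ for some $C$ (as when $F$ is linear there).
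\item[\rm(b)] Every component of $M\setminus\Sigma$ contains a non-recurrent point, or contains a closed trajectory whose Poincar\'e map has an eigenvalue of modulus $\neq1$, or consists of closed trajectories whose Poincar\'e maps are germs of finite order.
\end{enumerate}
Then {\rm(ii)} holds for $r=\infty$.
If $M$ is compact and $1\le r\le\infty$, then $S$ is a strong deformation retract of both $\DD_0$ and $\EE_0$, so {\rm(iv)} holds.
\end{thm}

The closest earlier result is the corrected theorem \cite[Theorem~3.5]{M3}, which relies on \cite{M1,M2,M4}.
Its assumptions on regular points imply (b), and its assumptions on fixed points imply (a) when all singularities are of linear type.
It also allows a boundary and some singularities outside (L), which we do not consider.

From \cite{M1} we borrow the reduction to one Jordan cell, the Jacobian of a shift, and the idea of examining the Taylor expansion at a center.
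Lifting of homotopies over $M\setminus\Sigma$ appears in \cite{M1,M2}, and the reduction of (ii) to a neighborhood of $\id_M$ in \cite{M3}.
No result of these papers is assumed below.

The simplification has three sources.
First, we follow the \emph{increment} of a shift function along a homotopy. It depends continuously on parameters even when the shift function does not, so Theorem~\ref{th:main} needs no local inverses of $\varphi$.
Second, one identity treats centers and foci together, in any dimension.
Third, the homotopy types are read off from explicit deformations, without the theory of Fr\'echet manifolds.

Section~\ref{s:prelim} fixes the notation.
In Section~\ref{s:kernel} we describe $Z$ and the invertible shifts.
Section~\ref{s:division} contains the local analysis at fixed points, and Section~\ref{s:lift} the lifting statement.
The two theorems are proved in Sections~\ref{s:main} and~\ref{s:cover}.

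\section{Preliminaries}\label{s:prelim}
\subsection*{Families of maps}
We use the weak and strong Whitney topologies of \cite{H}; they coincide for compact $M$. Put $I=[0,1]$ and $\infty-1=\infty$.

Smooth maps $f_p$, indexed by a topological space $P$, form a \emph{$C^r$-family} if $f_p(x)$ and its derivatives in $x$ of orders $\le r$ are continuous in $(p,x)$.
Equivalently, $p\mapsto f_p$ is continuous in the weak $C^r$-topology.

The additive group $\smfunc$ acts on $C^\infty(M,M)$ by
$$(\delta\cdot f)(x)=\Phi(f(x),\delta(x)),$$
and $\varphi(\alpha)=\alpha\cdot\id_M$.
The map $\varphi$, and the map $f\mapsto\delta\cdot f$ for fixed $\delta$, compose the graph of their argument with a fixed smooth map. Hence they are continuous in all Whitney topologies.
We will often use the relation $F(\Phi_t(x))=\Phi_t'(x)F(x)$.

\begin{lem}\label{l:linear}
Let $1\le r<\infty$, let $f_p$ be a $C^r$-family of maps, and $\delta_p$ be a $C^{r-1}$-family of functions.
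Then $\delta_p\cdot f_p$ is a $C^r$-family iff, in local coordinates, $F(f_p(x))\otimes D^r\delta_p(x)$ is continuous in $(p,x)$.
\end{lem}
\begin{proof}
By the chain rule, $D^r(\delta\cdot f)(x)$ is the sum of
$$\Phi'_{\delta(x)}(f(x))\,F(f(x))\otimes D^r\delta(x)$$
and a continuous function of the $r$-jet of $f$ and the $(r-1)$-jet of $\delta$.
The lower derivatives depend on these jets only.
The matrix $\Phi'_{\delta_p(x)}(f_p(x))$ is invertible and continuous in $(p,x)$.
\end{proof}
The point of the lemma is that its condition is \emph{linear} in $\delta_p$.

\subsection*{Standard charts}
Let $A\ne0$ be the matrix of the flow $\Psi$ in (L).
If $A$ has an eigenvalue $\lambda\neq0$, take a left eigenvector $w$ for it. When $\lambda\notin\RRR$, the real and imaginary parts of $w$ are independent.
If $A$ is nilpotent, take a real linear form $u$ with $w=uA\ne0$ and $wA=0$.
Thus every fixed point is the origin of a \emph{standard chart} $U$, with coordinates $(w,y)\in\KKK\times\RRR^k$, of one of two types:
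\begin{enumerate}
\item[(I)] $\KKK=\RRR$ or $\CCC$, and $Fw=\lambda w$ with $\lambda\in\KKK\setminus\{0\}$;
\item[(II)] $\KKK=\RRR$, $Fw=0$, and $Fu=w$ for one of the coordinates $u$ of $y$.
\end{enumerate}
In both cases $\Sigma\cap U\subset\{w=0\}$.
Hence $\Sigma$ is nowhere dense, and the components of $M\setminus\Sigma$ form a locally finite family. Points of $M\setminus\Sigma$ are called \emph{regular}.

Suppose that $g(x)=\Phi(x,\sigma(x))$. By the \emph{arc} of $x$ we mean the set $\{\Phi(x,t\sigma(x))\mid t\in I\}$.
At every point whose arc lies in $U$, integration of (I) or (II) gives
\begin{equation}\label{e:h}
h=w\gamma,\quad\text{where}\quad
(h,\gamma)=\begin{cases}(w\circ g,\ e^{\lambda\sigma})&\text{in case (I)},\\
(u\circ g-u,\ \sigma)&\text{in case (II)}.\end{cases}
\end{equation}

\section{The kernel and invertible shifts}\label{s:kernel}
In normal coordinates about any point we have
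$\Phi(x,t)-x=\int_0^t\Phi_\tau'(x)F(x)\,d\tau$, and $\Phi'_\tau(x)$ is close to the unit matrix for small $\tau$.
Hence there is a continuous function $\eps:M\to(0,\infty)$ such that
\begin{equation}\label{e:short}
\dist(x,\Phi(x,t))\ge\tfrac12|t|\,|F(x)|\qquad\text{for }|t|\le\eps(x).
\end{equation}
This is a form of the classical lower bound for periods, cf.\ \cite{Y}.

\begin{lem}\label{l:kernel}
The set $Z$ is a group whose cosets are the fibres of $\varphi$.
Either $Z=0$, or $Z=\ZZZ\nu$ for a positive function $\nu$ constant on trajectories.
If some trajectory is non-closed, then $Z=0$.
\end{lem}
\begin{proof}
The first statement holds because $Z$ is the stabilizer of $\id_M$.
Let $\mu\in Z$. By \eqref{e:short}, $\mu F=0$ on the open set $\{|\mu|<\eps\}$, so $\mu=0$ there.
Thus $\mu^{-1}(0)$ is open and closed, and $\mu$ vanishes everywhere or nowhere.
Consequently, evaluation at any regular point $x$ embeds $Z$ into the group $\{t\mid\Phi(x,t)=x\}$.
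This group is discrete, is the same for all points of the trajectory of $x$, and is zero if that trajectory is non-closed.
\end{proof}

For $\alpha\in\smfunc$ and $x\in M$ put $\alpha^x(t)=t+\alpha(\Phi_t(x))$. Then
\begin{gather}
\varphi(\alpha)(\Phi_t(x))=\Phi(x,\alpha^x(t)),\label{e:orbit}\\
\varphi(\alpha)'(x)=\Phi'_{\alpha(x)}(x)\circ\bigl(\id+F(x)\otimes d\alpha(x)\bigr).\label{e:jac}
\end{gather}
The last factor has determinant $1+F\alpha(x)$, which equals $1$ on $\Sigma$.
So $\varphi(\alpha)\in\EE$, and the path $\varphi(t\alpha)$ shows that $\IM\varphi\subset\EE_0$.

\begin{lem}\label{l:diff}
The map $\varphi(\alpha)$ is a diffeomorphism iff every $\alpha^x$ is a diffeomorphism of $\RRR$.
\end{lem}
\begin{proof}
By \eqref{e:jac}, $\varphi(\alpha)$ is a local diffeomorphism iff no $\alpha^x$ has a critical point. Assume this.
If $\Phi_\theta(x)=x$ for some $\theta>0$, then $\alpha^x(t+\theta)=\alpha^x(t)+\theta$. So $\alpha^x$ is a diffeomorphism, and $\varphi(\alpha)$ is bijective on the trajectory of $x$.
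On a non-closed trajectory, $\varphi(\alpha)$ is conjugate to $\alpha^x$ by \eqref{e:orbit}.
\end{proof}

Let $\Gamma$ be the set of those $\alpha$ for which every $\alpha^x$ is an \emph{increasing} diffeomorphism of $\RRR$.
It is convex, contains $0$, and is stable under adding functions constant on trajectories. In particular $\varphi(\Gamma)\subset\DD_0$.
If $M$ is compact, then every $\alpha$ is bounded, and so $\Gamma=\{\alpha\mid 1+F\alpha>0\}$.

\section{Division at fixed points}\label{s:division}
By \eqref{e:h}, to recover a shift function we must divide by $w$. We show that this is possible and costs one derivative.

\begin{lem}\label{l:extend}
Let $U$ be a standard chart, $z\in\Sigma\cap U$, and $V\subset U$ be an open neighborhood of $z$.
Let $g:V\to U$ be a smooth map which fixes $\Sigma\cap V$ pointwise and has invertible derivative at $z$.
Suppose that $g(x)=\Phi(x,\sigma(x))$ on $V\setminus\Sigma$, where $\sigma$ is smooth on $V\setminus\Sigma$ and all the arcs lie in $U$.
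Then $\sigma$ extends smoothly to a neighborhood of $z$.
\end{lem}
\begin{proof}
Translating $y$, we may assume that $z=0$ and that $V$ is a ball about $0$, which we shrink when necessary.
The smooth function $h$ of \eqref{e:h} vanishes on $\{w=0\}$: at regular points by \eqref{e:h}, and at fixed points because $g$ fixes them.
In case (II), Hadamard's lemma shows that $\sigma=h/w$ extends smoothly.

Consider case (I). The map $dh(0)=dw\circ g'(0)$ is onto $\KKK$ and vanishes in the $y$-directions, so it is invertible on $\KKK\times0$.
It suffices to prove that $\gamma=h/w$ extends smoothly.
Indeed, then $\gamma(0)\ne0$, and $\lambda\sigma$ coincides near $0$ with a smooth branch of $\log\gamma$. For $\KKK=\CCC$ we use here that $V\setminus\{w=0\}$ is connected.
For $\KKK=\RRR$ Hadamard's lemma applies again, so let $\KKK=\CCC$.

Since $h=we^{\lambda\sigma}$, the function $h$ has winding number $+1$ on small circles in $\CCC\times0$ about the origin.
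Hence its Jacobian $|\partial_wh|^2-|\partial_{\bar w}h|^2$ is positive at $0$, and we may assume that $\partial_wh\neq0$ on $V$.
As $\sigma$ is real, for $w\ne0$ we have
$$\frac{\partial_wh}{h}=\frac1w+\lambda\,\partial_w\sigma,\qquad
\frac{\partial_w\bar h}{\bar h}=\bar\lambda\,\partial_w\sigma .$$
Eliminating $\partial_w\sigma$, we get
\begin{equation}\label{e:key}
h\bar h=wq,\qquad q=\bar h\,\partial_wh-(\lambda/\bar\lambda)\,h\,\partial_w\bar h ,
\end{equation}
and $q$ is smooth on all of $V$.

We claim that for every $n\ge1$ there are smooth $a_n,b_n:V\to\CCC$ with
$$h=wa_n+\bar w^{\,n}b_n .$$
For $n=1$ this is Hadamard's lemma.
If it holds for $n$, then $\bar w^{\,n}b_n\bar h=w(q-a_n\bar h)$ by \eqref{e:key}.
Apply $\partial_{\bar w}^{\,n+1}$ and set $w=0$. Since $\bar h=0$ there, the result is
$(n+1)!\,b_n\,\overline{\partial_wh}=0$.
So $b_n$ vanishes on $\{w=0\}$, and Hadamard's lemma gives $b_n=wc+\bar wb_{n+1}$ with smooth $c$ and $b_{n+1}$. This proves the claim.

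Now $\gamma=a_n+b_n\bar w^{\,n}/w$. The function $\bar w^{\,n}/w$ is homogeneous of degree $n-1$, so for $n\geq 2$ it is of class $C^{n-2}$ on $\CCC$.
As $n$ is arbitrary, $\gamma$ extends smoothly.
\end{proof}

\begin{lem}\label{l:estimate}
Let $B\subset\KKK\times\RRR^k$ be a ball about $0$, and $\|\cdot\|_r$ be the $C^r$-norm on $B$, $1\le r<\infty$.
There is a constant $C$ such that $\|\gamma\|_{r-1}\le C\|w\gamma\|_r$ for all smooth $\gamma:B\to\KKK$.
\end{lem}
\begin{proof}
Put $h=w\gamma$ and fix $x=(w,y)\in B$ with $w\ne0$.
Let $Q$ be the Taylor polynomial of $\gamma$ of degree $r-2$ at $(0,y)$, with $Q=0$ if $r=1$.
Then $wQ$ is the Taylor polynomial of $h$ of degree $r-1$.
So the coefficients of $Q$ are bounded by $C\|h\|_r$, and $R=h-wQ$ satisfies $|D^jR(x)|\le C\|h\|_r|w|^{r-j}$ for $j\le r$.
Also $|D^j(1/w)|\le C|w|^{-1-j}$. It remains to apply the Leibniz rule to $\gamma=Q+R/w$.
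\end{proof}

\section{Lifting of homotopies}\label{s:lift}
\begin{prop}\label{p:lift}
Let $P$ be a topological space, $0\le r\le\infty$, and let $f_{p,s}\in\EE$, $(p,s)\in P\times I$, be a $C^r$-family.
Then there are unique functions $\delta_{p,s}\in\smfunc$ such that
$$f_{p,s}=\delta_{p,s}\cdot f_{p,0},\qquad\delta_{p,0}=0,$$
and $\delta_{p,s}(x)$ is continuous in $s$ for every regular $x$. Moreover,
\begin{enumerate}
\item[\rm(1)] $\delta_{p,s}$ is a $C^r$-family on $M\setminus\Sigma$;
\item[\rm(2)] if $r\ge1$, then $\delta_{p,s}$ is a $C^{r-1}$-family on $M$;
\item[\rm(3)] $(t\delta_{p,s})\cdot f_{p,0}$, $(p,s,t)\in P\times I\times I$, is a $C^r$-family on $M$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Regular points.}
At a regular point $x$, two choices of $\delta_{p,s}(x)$ differ by a continuous function of $s$ with values in a discrete group. This gives uniqueness.

Fix $p_0\in P$ and a regular point $x_0$.
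Divide $I$ into intervals $[s_i,s_{i+1}]$ on each of which $f_{p_0,s}(x_0)$ stays in one flow box, with time coordinate $\tau_i$.
The same is then true of $f_{p,s}(x)$ for $(p,x)$ near $(p_0,x_0)$.
A trajectory meets a flow box in at most countably many segments, so a path lying in both stays on one segment.
Therefore the required functions are given near $x_0$ by
$$\delta_{p,s}=\delta_{p,s_i}+\tau_i\circ f_{p,s}-\tau_i\circ f_{p,s_i},\qquad s\in[s_i,s_{i+1}].$$
By uniqueness these local definitions agree. They define smooth functions on $M\setminus\Sigma$ satisfying (1).

\emph{Fixed points.}
Let $z\in\Sigma$, $p_0\in P$, and let $U$ be an arbitrarily small standard chart at $z$.
Since $f_{p,s}(z)=z$ and $I$ is compact, there are neighborhoods $N$ of $p_0$ and $V$ of $z$ such that $f_{p,s}(V)\subset U$ for $p\in N$, $s\in I$.
For regular $x$, the intermediate value theorem gives $t\delta_{p,s}(x)=\delta_{p,s'}(x)$ for some $s'$. Hence
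\begin{equation}\label{e:arcs}
\Phi\bigl(f_{p,0}(x),t\delta_{p,s}(x)\bigr)=f_{p,s'}(x)\in U
\end{equation}
for $p\in N$, $s,t\in I$, and $x\in V\setminus\Sigma$.
Let $f_{p,0}^{-1}$ be the local inverse at $z$. It fixes the points of $\Sigma$ and sends regular points to regular ones.
By \eqref{e:arcs}, Lemma~\ref{l:extend} applies to
$$g_{p,s}=f_{p,s}\circ f_{p,0}^{-1},\qquad\sigma_{p,s}=\delta_{p,s}\circ f_{p,0}^{-1}.$$
So $\delta_{p,s}$ extends smoothly near $z$. As $\Sigma$ is nowhere dense, these extensions agree, and $\delta_{p,s}\in\smfunc$.

\emph{Proof of} (2).
By the inverse function theorem with parameters, after shrinking $N$ the maps $f_{p,0}^{-1}$ form a $C^r$-family of maps from one ball about $z$ into $V$.
So the functions $h_{p,s}=w\gamma_{p,s}$ of \eqref{e:h} form a $C^r$-family.
By Lemma~\ref{l:estimate}, applied to differences, $\gamma_{p,s}$ is a $C^{r-1}$-family on a smaller closed ball $B$.

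The same then holds for $\sigma_{p,s}$. This needs an argument only when $\KKK=\CCC$.
In that case, for $(p,s)$ near a given $(p_1,s_1)$, the function
$$\lambda(\sigma_{p,s}-\sigma_{p_1,s_1})-\Log(\gamma_{p,s}/\gamma_{p_1,s_1})$$
is continuous on $B$ with values in $2\pi i\ZZZ$. By (1) it is small at a chosen regular point, so it vanishes.
Since $\delta_{p,s}=\sigma_{p,s}\circ f_{p,0}$ near $z$, we obtain (2).

\emph{Proof of} (3).
For $r\ge1$ this follows from (2) and Lemma~\ref{l:linear}.
For $r=0$ it follows from (1) at regular points, and from \eqref{e:arcs} at fixed points, because $U$ is arbitrarily small.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:main}
\subsection*{Part (A)}
The statements about $Z$ are Lemma~\ref{l:kernel}.
By Proposition~\ref{p:lift} with $r=0$, every path in $\EE$ starting at $\id_M$ has the form $\varphi(\delta_s)$. Hence $\EE_0=\IM\varphi$.

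Suppose this path lies in $\DD$. By Lemma~\ref{l:diff}, every $\delta_s^x$ is a diffeomorphism of $\RRR$. For $x\in\Sigma$ it is a translation.
For regular $x$, the number $\delta_s^x(1)-\delta_s^x(0)$ is continuous in $s$, never zero, and equal to $1$ at $s=0$.
Hence $\delta_1\in\Gamma$. Since $\Gamma+Z=\Gamma$, we get $\varphi^{-1}(\DD_0)=\Gamma$, which is convex.

Finally, take $r=\infty$. A homotopy $f_{p,s}$ in $\EE_0$ with a continuous lift $\alpha_p$ of $f_{p,0}$ has the unique continuous lift $\alpha_p+\delta_{p,s}$. This is the fibration property.

\subsection*{Part (B): the weak homotopy type}
Fix a regular point $x_0$. Put $\Lambda\alpha=\alpha(x_0)\nu/\nu(x_0)$ if $Z=\ZZZ\nu$, and $\Lambda\alpha=0$ if $Z=0$.
In the first case $c\mapsto\varphi(c\nu)$ embeds $\RRR/\ZZZ$ onto $S$. Define
\begin{equation}\label{e:rho}
\rho_t(\varphi(\alpha))=\varphi\bigl((1-t)\alpha+t\Lambda\alpha\bigr),\qquad t\in I.
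\end{equation}
This is well defined because $\Lambda$ is linear and fixes $Z$.
The maps $\rho_t:\EE_0\to\EE_0$ preserve $\DD_0=\varphi(\Gamma)$ and fix $S$ pointwise. Also $\rho_0=\id$ and $\rho_1(\EE_0)=S$.

The deformation $\rho$ may be discontinuous, but $\rho_t(g_p)$ is a $C^r$-family whenever $g_p\in\EE_0$ is a $C^r$-family indexed by a disk.
Indeed, $\EE_0=\IM\varphi$ is path connected in the $C^r$-topology, so there is a $C^r$-family $f_{p,s}\in\EE_0$ with $f_{p,0}=\id_M$ and $f_{p,1}=g_p$. Then
$$\rho_t(g_p)=(t\Lambda\delta_{p,1})\cdot\varphi\bigl((1-t)\delta_{p,1}\bigr),$$
which is a $C^r$-family by (1) and (3) of Proposition~\ref{p:lift}.
Thus $\EE_0$ and $\DD_0$ are path connected, and all relative homotopy groups of $(\EE_0,S)$ and $(\DD_0,S)$ vanish.
So $S\subset\DD_0\subset\EE_0$ are weak homotopy equivalences.

\subsection*{Part (B): the inclusion $\DD_0\subset\EE_0$}
Let $r\ge1$. We make maps monotone on trajectories by averaging along the flow, a classical device (cf.\ Fuller \cite{F} and Gromov \cite{G}).

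For $f=\varphi(\alpha)$ we have $\Phi_{-t}\circ f\circ\Phi_t=\varphi(\alpha\circ\Phi_t)$.
Apply Proposition~\ref{p:lift} to the family $\Phi_{-sT}\circ f\circ\Phi_{sT}$, with $p=(f,T)\in\EE_0\times[0,\infty)$.
By uniqueness, $\delta_{p,s}=\alpha\circ\Phi_{sT}-\alpha$. Put
$$A_T(f)=\Bigl(\int_0^1\delta_{p,s}\,ds\Bigr)\cdot f=\varphi(\alpha_T),\qquad\alpha_T=\int_0^1\alpha\circ\Phi_{sT}\,ds.$$
The condition of Lemma~\ref{l:linear} survives integration in $s$, so $A_T(f)$ is continuous in $(f,T)$. Clearly $A_0=\id$. For $T>0$,
$$T\bigl(1+F\alpha_T(x)\bigr)=\alpha^x(T)-\alpha^x(0)=T+\delta_{p,1}(x).$$
Denote this number by $c_T(f,x)$. It is continuous in $(T,f,x)$, and $A_T(f)\in\DD_0$ iff $c_T(f,\cdot)>0$. In particular, $A_T$ preserves $\DD_0$.

For $n=1,2,\ldots$ let $O_n$ be the set of $f\in\EE_0$ such that $c_T(f,\cdot)>0$ for all $T\in[n,2n]$.
These sets are open, and they cover $\EE_0$ because each $\alpha$ is bounded.
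Since $c_{T+T'}(f,x)=c_T(f,x)+c_{T'}(f,\Phi_T(x))$, we have $A_T(O_n)\subset\DD_0$ for all $T\ge n$.
Take a partition of unity $\chi_n$ on the metrizable space $\EE_0$ subordinate to this cover, and put $T(f)=\sum n\chi_n(f)$.
Then $A_{tT(f)}(f)$, $t\in I$, deforms $\EE_0$ into $\DD_0$ and preserves $\DD_0$.
So the inclusion is a homotopy equivalence. \qed

\section{Proof of Theorem~\ref{th:cover}}\label{s:cover}
Assume (a) and (b). We show that a map close to $\id_M$ has a small shift function, first at one point of each component of $M\setminus\Sigma$ and then everywhere.

\begin{lem}\label{l:seed}
Every component $\Omega$ of $M\setminus\Sigma$ contains a point $x_\Omega$ with the following property.
If the $1$-jet of $f\in\EE_0$ at $x_\Omega$ is close enough to that of $\id_M$, then $f$ has a smooth shift function $\beta$ on $\Omega$ with $|\beta(x_\Omega)|<\eps(x_\Omega)$.
\end{lem}
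\begin{proof}
Write $f=\varphi(\alpha)$ and consider the three cases of (b).
If $x_\Omega$ is non-recurrent, then $\Phi(x_\Omega,t)$ is close to $x_\Omega$ only for small $t$. So we may take $\beta=\alpha$.

If $x_\Omega$ has period $\theta$, then $\alpha(x_\Omega)=k\theta+a$ with $k\in\ZZZ$ and $a$ small.
By \eqref{e:jac}, the derivative of $\Phi_{-a}\circ f$ induces on $T_{x_\Omega}M/\RRR F(x_\Omega)$ the $k$-th power of the linearized Poincar\'e map.
This power is close to the identity. So in the second case of (b) we have $k=0$, and again $\beta=\alpha$.

In the third case let $\nu_\Omega(x)$ be the period of $x$ multiplied by the order of its Poincar\'e map.
A Poincar\'e map $R$ of order $n$ becomes linear in the coordinates $\frac1n\sum_{j=0}^{n-1}R'(0)^{-j}R^j$.
So a nearby point of $R$-period $d$ has Poincar\'e map of order $n/d$, and $d=n$ for almost all such points.
Thus $\nu_\Omega$ is the $n$-th return time on the transversal. Being constant on trajectories, it is smooth.
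Choose $x_\Omega$ with $d=n$, so that $\nu_\Omega(x_\Omega)=\theta$, and put $\beta=\alpha-k\nu_\Omega$.
\end{proof}

\begin{lem}\label{l:open}
Let $1\le r<\infty$. The image under $\varphi$ of a strong $C^{r-1}$-neighborhood of $0$ contains a strong $C^r$-neighborhood of $\id_M$ in $\EE_0$.
\end{lem}
\begin{proof}
Call a fixed point \emph{exceptional} if it has no neighborhood on which an inequality as in (a) holds.
Such points are isolated in $\Sigma$ and form a closed set. By (L) there are none if $\dim M=1$.

Cover $\Sigma$ by a locally finite family of open balls $B_i$, centered at fixed points, such that $\overline{B_i}$ lies in a standard chart $U_i$ and contains no $x_\Omega$.
We arrange that each exceptional point is the center of a ball whose closure meets no other $\overline{B_j}$ and contains no other fixed point.
Let $M'$ be the complement of these exceptional balls. Their boundaries are connected, hence so is every $\Omega\cap M'$.

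Below we choose a small positive continuous function $\eta<\eps$, and then take $f\in\EE_0$ close to $\id_M$.
All the requirements on $f$ concern derivatives of order $\le r$ on a locally finite family of compact sets, so they hold in a strong $C^r$-neighborhood.
Let $\beta$ be the shift function of $f$ on $M\setminus\Sigma$ given by Lemma~\ref{l:seed}.

\emph{Step 1: $|\beta|\le\eta$ on $M'\setminus\Sigma$.}
If $f$ is $C^1$-close to $\id_M$, then
$$\dist(x,f(x))\le\tfrac12\eta(x)|F(x)|,\qquad x\in M'.$$
This is clear near regular points. Near a non-exceptional fixed point it follows from the mean value theorem and (a), because $f$ fixes $\Sigma$.
By \eqref{e:short}, at each point of $M'\setminus\Sigma$ either $|\beta|\le\eta$ or $|\beta|>\eps$.
The first alternative holds at $x_\Omega$, hence on the whole connected set $\Omega\cap M'$.

\emph{Step 2: the arcs of points of $B_i\setminus\Sigma$ lie in $U_i$.}
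For a non-exceptional ball this follows from Step 1 when $\eta$ is small.

To treat the others, note that $f$ is a local diffeomorphism, so $1+F\beta$ has constant sign on each $\Omega$.
This sign is positive for small $\eta$: otherwise $F\beta<-1$ along a fixed piece of the trajectory of $x_\Omega$ in $M'$, contrary to Step 1.
Hence $t+\beta(\Phi_t(x))$ increases with $t$.
Let $B_i$ be exceptional, and suppose that the arc of $x\in B_i\setminus\Sigma$ first reaches $\partial B_i$ at $x'=\Phi_{t_0}(x)$. If $\beta(x)>0$, then
$$t_0\le\beta(x)\le t_0+\beta(x')\le t_0+\eta(x').$$
So the arc continues beyond $x'$ for time at most $\eta(x')$, and stays in $U_i$. The case $\beta(x)<0$ is symmetric.

\emph{Step 3: the estimate.}
By Step 2 and Lemma~\ref{l:extend}, $\beta$ extends smoothly to $M$, and $f=\varphi(\beta)$.
On $B_i$, formula \eqref{e:h} reads $w\circ f-w=w(e^{\lambda\beta}-1)$ or $u\circ f-u=w\beta$.
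By Lemma~\ref{l:estimate}, $e^{\lambda\beta}-1$ or $\beta$, respectively, is $C^{r-1}$-small on $B_i$.
In the first case $\beta$ is small at some point of $\overline{B_i}$ by Step 1. So $\lambda\beta$ is the principal logarithm of $e^{\lambda\beta}$, and is $C^{r-1}$-small as well.
Outside the balls, Step 1 gives $\beta=\tau\circ f-\tau$ locally, where $\tau$ is the time coordinate of a flow box. So $\beta$ is $C^r$-small there.
\end{proof}

We can now prove the theorem. Since $\varphi(\alpha+\beta)=\alpha\cdot\varphi(\beta)$, and $f\mapsto\alpha\cdot f$ is a homeomorphism of $\EE_0$, Lemma~\ref{l:open} remains true with $0$ and $\id_M$ replaced by $\alpha$ and $\varphi(\alpha)$.
So $\varphi:\smfunc\to\EE_0$ is open in the strong $C^\infty$-topologies.
It is therefore the quotient map of the topological group $\smfunc$ by the discrete subgroup $Z$. This is (ii).

Let $M$ be compact and $1\le r<\infty$. If $f_n\to\varphi(\alpha)$ in the $C^r$-topology of $\EE_0$, then $f_n=\varphi(\alpha_n)$ with $\alpha_n\to\alpha$ in $C^{r-1}$.
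By Lemma~\ref{l:linear}, $\rho_{t_n}(f_n)\to\rho_t(\varphi(\alpha))$ in $C^r$ whenever $t_n\to t$.
Thus the deformation \eqref{e:rho} is continuous for all such $r$, and hence for $r=\infty$. It retracts $\EE_0$ and $\DD_0$ onto $S$. \qed

\section{Two counterexamples}\label{s:examples}
\subsection*{Irrational flows}
The failure of (ii) for these flows is shown in \cite{M3}.
Let $\Phi_t(x)=x+tv$ on $\RRR^2/\ZZZ^2$, where $v=(1,\sqrt2)$. There are no fixed points, so (L) holds, and $Z=0$.
Choose $t_n\to\infty$ with $t_nv\to0$ in the torus.
Then $\Phi_{t_n}\to\id$ in every $C^r$-topology, while the shift functions $t_n$ diverge. Hence (ii) fails for every $r$.

Let $X$ be $\DD_0$ or $\EE_0$. If $X$ were contractible, the map $f\mapsto f(0)$ would lift to a continuous map $e:X\to\RRR^2$.
By uniqueness of path lifting, $e(\Phi_t)=e(\id)+tv$, which contradicts $\Phi_{t_n}\to\id$.
Nor is $X$ homotopy equivalent to $S^1$, since $\pi_1X=0$ by Theorem~\ref{th:main}. Hence (iv) fails for every $r$.

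\subsection*{Finite $r$}
Let $\Phi$ satisfy (L) and have a fixed point, and let $r<\infty$.
In a chart centered at that point put $\alpha_n(x)=n^{-r}b(nx)$, where $b\neq0$ is a smooth function with small compact support.
Then $\varphi(\alpha_n)\to\id_M$ in the strong $C^r$-topology.
For $r=0$ this holds because the $\alpha_n$ are bounded and their supports shrink to a fixed point.
For $r\ge1$ it follows from Lemma~\ref{l:linear}, since $\alpha_n\to0$ in $C^{r-1}$ and $F\otimes D^r\alpha_n=O(1/n)$.

If $\varphi$ were a covering, there would be $\mu_n\in Z$ with $\alpha_n-\mu_n\to0$ in $C^r$.
Evaluation at a regular point gives $\mu_n=0$ for large $n$. But $\sup|D^r\alpha_n|=\sup|D^rb|>0$.
So (ii) fails for all finite $r$, and the restriction to $r=\infty$ in the first assertion of Theorem~\ref{th:cover} is necessary.

\end{document}
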